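\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
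\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}

\title{A polynomial-time open-orbit criterion for arbitrary algebraic group actions, with applications to the index of a Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lapid recently gave a greedy test for the existence of an open orbit in a representation of a connected solvable group.
We remove the solvability hypothesis. Given only the matrices by which the Lie algebra of a connected linear algebraic group acts,
over a number field or over a finite field of any fixed characteristic, we decide in deterministic polynomial time whether there is
an open separable orbit, and if so we construct a point of it.
Over number fields and in large characteristic we also detect orbits of codimension at most $c$ in an $N$-dimensional representation,
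at an extra cost of $N^{O(c)}$. Removing this factor would derandomize symbolic determinant identity testing.
As an application, Frobenius Lie algebras over number fields can be recognized in deterministic polynomial time.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A representation $U$ of a connected linear algebraic group $G$ is prehomogeneous if one of its orbits is open.
Let $\g\subset\fgl(U)$ be the image of $\Lie G$ and put
\[
\kappa(\g,U)=\min_{v\in U}\dim U/\g v .
\]
This number makes sense for any Lie algebra of matrices. It vanishes exactly when $G$ has an open separable orbit,
and in characteristic zero it is the least codimension of an orbit.
It is the corank of a matrix of linear forms, so a random $v$ reveals it with high probability.
The problem is to find such a $v$, or to rule out an open orbit, deterministically.

Lapid \cite{La} solved the open-orbit problem for solvable $G$, given a stable complete flag and a compatible basis of weight vectors.
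Our aim is to solve it for every $G$, with no auxiliary data, and to go on to orbits of bounded codimension.

The procedure combines two moves. The first is the passage to successive quotients: choose a point in a quotient,
and let its stabilizer act affinely on the fiber. For solvable groups this reduces everything to affine lines.
In general it stops at pieces of arbitrary dimension, which we call primitive.
On these we use the second move, a greedy ascent which changes one coordinate at a time so as to enlarge the tangent spaces
to the orbits of the Lie algebra and of its normalizer.
The main point of the paper is that on a primitive piece the ascent can only stop at a point whose orbit has codimension $O(\kappa+1)$,
whatever the dimension and the coordinates. An exhaustive search of a transversal then finishes the job.

\begin{theorem}\label{thm:main}
Let $k$ be a field with algebraic closure $K$, let $U=K^N$, and let $\g\subset\fgl(U)$ be a Lie algebra given by a basis of matrices over $k$.
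Let $c\ge0$ be an integer. Assume one of the following.
\begin{enumerate}
\item $k$ is a number field (which is part of the input).
\item $k$ is finite, of characteristic $p>N+1$.
\item $k$ is finite, of any characteristic $p$, $c=0$, and $\g$ is the image of the Lie algebra of a connected linear algebraic group acting rationally on $U$.
\end{enumerate}
There is a deterministic algorithm which decides whether $\kappa(\g,U)\le c$, and if so produces $v\in U$ with $\dim U/\g v=\kappa(\g,U)$.
The number of bit operations is at most $(2N)^{O(c)}$ times a polynomial in the length of the input and, for finite $k$, in $p$.
\end{theorem}

Two of the restrictions reflect a real obstacle. Dropping the factor $(2N)^{O(c)}$, or dropping the group from the third case,
would give a deterministic polynomial-time test for the vanishing of an arbitrary symbolic determinant (Proposition~\ref{prop:hard}).
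Theorem~\ref{thm:main} extends the decision and construction statements of \cite[Theorem~1.1]{La}, in their separable form.
We do not treat the statements on minimum support and active characters made there.

Successive quotients were used for Borel subgroups by B\"urgstein--Hesselink \cite{BH} and Goodwin \cite{Go},
and the passage to the stabilizer of a point in a quotient is standard for prehomogeneous spaces \cite{Ki}.
Greedy rank augmentation was used by Chistov--Ivanyos--Karpinski \cite{CIK} to find cyclic vectors for associative algebras,
which settles the case $c=0$ when $\g$ is a unital associative algebra.
For general spaces of matrices it approximates the generic rank within any fixed ratio \cite{BJP}.
Ivanyos--Mittal--Qiao \cite{IMQ} solve a different problem for matrix Lie algebras, namely whether $\g$ itself contains an invertible matrix.
Our analysis of the ascent borrows castling, and the method of dimension estimates, from Sato--Kimura \cite{SK}, but does not use their classification.
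It rests on the action of a stabilizer on the normal space to its orbit, whose relation to $\kappa$ was studied by Panyushev--Yakimova \cite{PY}.

Section~\ref{sec:proc} describes the procedure and deduces Theorem~\ref{thm:main} from the bound for the ascent, Theorem~\ref{thm:crit}.
That bound is proved in Section~\ref{sec:crit}. Section~\ref{sec:appl} contains applications and the hardness statements.

\section{The procedure}\label{sec:proc}

\subsection{Notation and conventions}

We fix $N\ge1$, an algebraically closed field $K$ of characteristic $p\ge0$, and a set $\Sigma\subset K$ with $s=2N+1$ elements.
Algebraic groups are reduced. All implied constants are absolute.

Let $A$ be an affine space with space of translations $F$, where $n=\dim F\le N$.
We view $A$ as an affine hyperplane parallel to $F$ in a vector space $\hat F\supset F$ of dimension $n+1$.
The Lie algebra of the affine group of $A$ is then $\aff(A)=\Hom(\hat F,F)\subset\fgl(\hat F)$.
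The \emph{linear part} of $X\in\aff(A)$ is $X|_F$, and $X$ is a \emph{translation} if $X|_F=0$.
An \emph{action} is a pair $(\g,A)$ with $\g$ a Lie subalgebra of $\aff(A)$. A Lie algebra which does not act faithfully is replaced by its image.
For $a\in A$ put
\[
\g_a=\{X\in\g:Xa=0\},\qquad \cd_\g(a)=\dim F/\g a,\qquad \kappa(\g,A)=\min_{a\in A}\cd_\g(a).
\]
The points at which the minimum is attained are called \emph{generic}. They form a dense open set.

We consider two hypotheses.
\begin{itemize}
\item[(L)] $p=0$ or $p>N+1$.
\item[(G)] There is a connected closed subgroup $G$ of the affine group of $A$ which normalizes $\g$ and satisfies $\g\subset\Lie G$.
\end{itemize}
A triple $(\g,A,c)$ is \emph{admissible} if (L) holds, or if (G) holds and $c=0$.
A subspace of $F$ is \emph{stable} if it is a $\g$-submodule and, when we work under (G), also a $G$-submodule.
Both hypotheses pass to the quotient of $A$ by a stable subspace.

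\subsection{Fibers and transversals}

The first two lemmas are standard.

\begin{lemma}\label{lem:fiber}
Let $F'\subset F$ be stable, let $w\in A/F'$, and let $B\subset A$ be the fiber over $w$. Then $\g_w$ acts on $B$, and
\[
\cd_\g(a)=\cd_\g(w)+\cd_{\g_w}(a),\qquad a\in B,
\]
where the last term is computed in $B$. If \textup{(G)} holds and $\cd_\g(w)=0$, then $(\g_w,B)$ satisfies \textup{(G)}.
\end{lemma}

\begin{proof}
The formula follows from $\g a\cap F'=\g_wa$. If $\cd_\g(w)=0$, the orbit map $G\to A/F'$ is separable.
Hence $\Lie G_w=(\Lie G)_w\supset\g_w$, and we take the image of $G_w^\circ$.
\end{proof}

\begin{lemma}\label{lem:grid}
For $a\in A$ and $f_1,\dots,f_d\in F$, the minimum of $\cd_\g$ on $a+\sum_jKf_j$ is attained on $a+\sum_j\Sigma f_j$.
The same holds for $\cd_\g+\cd_\fn$, where $(\fn,A)$ is a second action.
\end{lemma}

\begin{proof}
The minimum is attained wherever a certain nonzero minor, or product of two minors, does not vanish.
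This polynomial has degree at most $2N<s$.
\end{proof}

In particular, we can replace the coordinates of a point one at a time by elements of $\Sigma$ without increasing $\cd_\g$.
We call this device, which is taken from \cite{GIR}, \emph{rounding}.

\begin{lemma}\label{lem:trans}
Assume \textup{(L)} or \textup{(G)}. If $a\in A$ and $H\subset F$ is a subspace with $\g a+H=F$, then $a+H$ contains a generic point.
\end{lemma}

\begin{proof}
Under (G), the map $G\times(a+H)\to A$ has surjective differential at $(1,a)$, so it is dominant, and $\cd_\g$ is $G$-invariant.

Assume (L). Put $\rho=n-\kappa(\g,A)$, and let $I$ be the linear span of the $\rho\times\rho$ minors of $X\mapsto Xx$, as functions of $x\in A$.
These are the coordinates of a $\g$-equivariant polynomial map $A\to\Hom(\Lambda^\rho\g,\Lambda^\rho F)$.
Thus $I$ is stable under differentiation along the vector fields in $\g$.
Suppose that $I$ vanishes on $a+H$. Choose $0\ne f\in I$ with the least order of vanishing $d\ge1$ at $a$, and let $f_d$ be its leading form.
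For $X\in\g$ the derivative of $f$ along $X$ has order at least $d$, whence $\partial_{Xa}f_d=0$.
As $d\le N$, hypothesis (L) implies that $f_d$ is invariant under translation by $\g a$.
It also vanishes on $H$. So $f_d=0$, a contradiction.
\end{proof}

For $a\in A$ we write $\Gamma(a)=a+\sum_j\Sigma f_j$, where the $f_j$ are a basis of some complement of $\g a$.
This grid has $s^{\cd_\g(a)}$ points, and under (L) or (G) one of them is generic.

\subsection{The algorithm}

\begin{definition}
An action is \emph{primitive} if $F$ is a direct sum of isomorphic irreducible $\g$-modules, and $\g$ contains either all translations or no nonzero translation.
A point $a$ is \emph{critical} for $\g$ if $\g_aF\subset\g a$.
\end{definition}

The isotypic components of the socle of $F$ are stable, because a connected group normalizing $\g$ permutes them and so fixes each one.
The space of translations in $\g$ is stable too. Hence an imprimitive action has a proper nonzero stable subspace.

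\begin{theorem}\label{thm:crit}
There is an absolute constant $C\ge1$ with the following property.
Let $(\g,A,c)$ be admissible and primitive, with $\kappa(\g,A)\le c$, and let $\fn$ be the normalizer of $\g$ in $\aff(A)$.
If $a$ is critical for both $\g$ and $\fn$, then $\cd_\g(a)\le C(c+1)$.
\end{theorem}

We postpone the proof to Section~\ref{sec:crit}.

\begin{definition}[the procedure]\label{def:proc}
The input is an admissible triple $(\g,A,c)$ with $n\ge1$. We first form a set of candidates.

\emph{Primitive case.} Fix affine coordinates and start at any point.
As long as $\cd_\g+\cd_\fn$ can be lowered by replacing one coordinate by an element of $\Sigma$, do so.
Let $a$ be the final point. If $\cd_\g(a)>C(c+1)$, abort. Otherwise the candidates are the points of $\Gamma(a)$.

\emph{Imprimitive case.} Choose stable subspaces $F=F_0\supsetneq\dots\supsetneq F_m=0$ with $m\ge2$, and put $A_i=A/F_i$.
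Define finite sets $S_i\subset A_i$, starting from the single point $S_0=A_0$.
For each $w\in S_{i-1}$, call the procedure on the action of $\g_w$ on the fiber of $A_i$ over $w$, with bound $c-\cd_\g(w)$.
If it returns a point $w'$, form the grid $\Gamma(w')$ for this action, and put into $S_i$ those of its points at which $\cd_\g\le c$.
The candidates are the points of $S_m$.

In both cases, return a candidate with the least value of $\cd_\g$, provided there is one with $\cd_\g\le c$. Otherwise abort.
\end{definition}

By Lemma~\ref{lem:fiber}, the recursive calls are admissible.

\subsection{Consequences: correctness and running time}

\begin{proposition}\label{prop:correct}
The procedure returns a generic point if $\kappa(\g,A)\le c$, and aborts otherwise. It makes at most $(2n-1)s^c$ calls, including the initial one.
\end{proposition}

\begin{proof}
We use induction on $n$. The procedure clearly aborts if $\kappa(\g,A)>c$, so for the first assertion let $\kappa(\g,A)\le c$.

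In the primitive case we claim that the final point $a$ is critical for $\g$.
Otherwise $Xe\notin\g a$ for some $X\in\g_a$ and some coordinate vector $e$.
Choose $X_i\in\g$ such that the $X_ia$ are a basis of $\g a$.
The vectors $X_i(a+te)$ and $Xe$ are independent for $t=0$, hence for general $t$, and they lie in $\g(a+te)$ for $t\ne0$.
So a general move along $e$ lowers $\cd_\g$ and does not raise $\cd_\fn$. By Lemma~\ref{lem:grid}, the ascent would not have stopped.
In the same way $a$ is critical for $\fn$. By Theorem~\ref{thm:crit} the procedure searches $\Gamma(a)$, and so it finds a generic point.

In the imprimitive case we show that every $S_i$ contains the image of a generic point of $A$.
Suppose that $w\in S_{i-1}$ is such an image, and let $B\subset A$ be the fiber over $w$.
By Lemma~\ref{lem:fiber}, the generic points of $(\g_w,B)$ are generic in $A$, and the call made at $w$ returns a point $w'$.
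Apply Lemma~\ref{lem:trans} to the preimage in $B$ of the affine span of $\Gamma(w')$, and then Lemma~\ref{lem:grid}.
We find a generic point lying over $\Gamma(w')$. Its image in $A_i$ has $\cd_\g\le c$, and so it belongs to $S_i$.

For the count, note that any returned point $w'$ is generic in its fiber.
So if $\Gamma(w')$ has $s^d$ points, then $\cd_\g\ge\cd_\g(w)+d$ at each of them. It follows that
\[
\sum_{w\in S_i}s^{c-\cd_\g(w)}\le s^c\qquad\text{for all }i.
\]
With $n_i=\dim F_{i-1}/F_i$, the number of calls is at most $1+\sum_i(2n_i-1)s^c\le(2n-1)s^c$.
\end{proof}

It remains to control the fields of definition of the stable subspaces and, in characteristic zero, the size of the coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be finite. After an extension of degree $O(\log s)$ we may take $\Sigma\subset k$.
Consider a call whose data are defined over a finite extension $k_1$ of $k$.
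Let $\mathcal A$ be the unital associative $k_1$-algebra generated by the linear parts of $\g$.
By R\'onyai \cite{Ro}, its radical and the simple components of its semisimple quotient can be computed deterministically,
in time polynomial in $N$, $p$ and $\log|k_1|$.

If $\mathcal A$ is not simple, we use the two-step chain given by an isotypic component of the socle over $k_1$.
It is stable, since over $K$ it is a sum of isotypic components of the socle.
If $\mathcal A$ is simple with center $k_1$, then either the action is primitive or we use the space of translations in $\g$.
Finally, let $\mathcal A$ be simple with center $k_2$ of degree $m>1$ over $k_1$.
Over $k_2$, the center decomposes $F$ into its $m$ isotypic components, each of dimension $n/m$.
We use the chain of their partial sums, work over $k_2$, and round the answer in coordinates defined over $k_1$.

Thus each call returns a point over the field of its own data, and $[k_1:k]\cdot n\le N$ in every call.
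An ascent makes at most $2N$ moves, and a grid has at most $s^{C(c+1)}$ points.
Proposition~\ref{prop:correct} now gives the second and third cases of the theorem.

Let $k=\mathbb Q(\theta)$, where $\theta$ is given by a monic integral minimal polynomial.
Scale the basis of $\g$ to have entries in $\mathbb Z[\theta]$, and let $D\in\mathbb Z$ be a common denominator of its structure constants.
For a prime $p>s$ not dividing $D$, factor the minimal polynomial modulo $p$ and reduce to one of the residue fields.
The reduced matrices span a Lie algebra, to which we apply the second case with $\Sigma=\{0,\dots,2N\}$.
If it succeeds, round the answer and lift it to $\{0,\dots,2N\}^N$. Lifting does not decrease the rank.

By Lemma~\ref{lem:grid}, some vector in $\{0,\dots,2N\}^N$ is generic for $\g$. Let $\delta\in\mathbb Z[\theta]$ be a nonzero minor of maximal size at that vector.
If $p$ does not divide the norm of $\delta$, reduction preserves $\kappa$.
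Both $D$ and this norm have bit length bounded by an explicit polynomial in the length of the input.
Hence one of the first polynomially many primes above $s$ divides neither.
We try all these primes and return the best lifted vector, or report that $\kappa>c$ if every run aborts.
\end{proof}

\section{Critical points of primitive actions}\label{sec:crit}

In this section we prove Theorem~\ref{thm:crit}. If $\g$ contains all translations, then $\cd_\g=0$.
So we assume that it contains no nonzero translation, and identify it with its linear part.
There is nothing to prove if $n=O(c+1)$. The word ``large'' means larger than a suitable absolute constant.

\subsection{Tensor modules}

A \emph{tensor module} is a space $V=V_1\otimes\dots\otimes V_r\otimes M$, $r\ge0$, together with simple algebraic groups $L_i\subset\SL(V_i)$,
such that the Lie algebra $\fs_i$ generated by the root vectors of $L_i$ is irreducible on $V_i$. Put
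\[
L=\Gm L_1\cdots L_r,\quad \fl=\Lie L,\quad \fs=\sum_i\fs_i,\quad d_i=\dim V_i,\quad \ell_i=1+\dim L_i\le d_i^2.
\]
The algebra $\fs_i$ is the image of the Lie algebra of the simply connected cover of $L_i$.
It is $L_i$-stable, and has codimension at most $3$ in $\Lie(\Gm L_i)$. Also $\fl=K+\sum_i\Lie(\Gm L_i)$ and $[\fl,\fl]\subset\fs$.

L\"ubeck \cite[Theorem~5.1]{Lu} lists, in all characteristics, the restricted irreducible modules of dimension at most $l^3/8$ of the classical groups of rank $l>11$.
His list shows that, as $d_i\to\infty$, either $\ell_i=o(d_i)$ or the factor $V_i$ has one of the following types.
\begin{itemize}
\item \emph{Full}: $L_i=\SL(V_i)$, and $\ell_i=d_i^2$.
\item \emph{Isometric}: $L_i=\SO(V_i)$ or $\Symp(V_i)$, with nondegenerate bilinear form, and $\ell_i\sim d_i^2/2$.
\item \emph{Square}: $V_i$ is the $\SL(E)$-module $\Lambda^2E$, or $S^2E$ with $p\ne2$, and $\ell_i\sim2d_i$.
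\item \emph{Adjoint}: $V_i$ is the largest composition factor of $E\otimes E^*$ for $\SL(E)$, or of $\Lambda^2E$ or (for $p\ne2$) $S^2E$ for $\SO(E)$ or $\Symp(E)$.
Here $\ell_i\sim d_i$, and the zero weight space has dimension at least $\frac12\dim E-O(1)$.
\end{itemize}

\begin{lemma}\label{lem:tensor}
The space $F$ has a structure of tensor module with $\fs\subset\g\subset\fl$.
\end{lemma}

\begin{proof}
Write $F=W\otimes M$ with $\g\subset\fgl(W)$ irreducible.

Assume (L). The case $p=0$ is classical, so let $p>N+1$.
As $\dim W<p$, the usual proof of Lie's theorem shows that abelian ideals of $\g+K$ consist of scalars.
So $(\g+K)\cap\fsl(W)$ is semisimple.
By Strade \cite{St}, a semisimple Lie algebra with a faithful module of dimension less than $p-1$ is a direct sum of Lie algebras of simple algebraic groups.
Their irreducible modules of dimension less than $p$ are restricted, and come from the simply connected groups. (See \cite[\S2]{HS} for both facts.)
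This gives the tensor structure, with $\fs=[\g,\g]$.

Assume (G). The group $G$ normalizes $\End W$, so it maps to $\PGL(W)$. Let $L\subset\GL(W)$ be the preimage of its image.
Then $L$ normalizes $\g$ and $\g\subset\Lie L$. In particular $L$ is irreducible, hence reductive.
For a maximal torus $T$ of $L$, the algebra $\g$ is the sum of $\g\cap\Lie T$ and of the root spaces for a Weyl-invariant set of roots $\Psi$.
If $\Psi$ contains the long roots of a simple component, it contains the short ones, since $\g$ is an ideal of $\Lie L$.
If it contains only the short ones, then $p$ is the ratio of the squared root lengths,
and in that case the short root subgroups generate a semisimple group with exactly these roots.
Replace $L$ by the subgroup generated by $T$ and the root subgroups for $\Psi$.
Then $\g\subset\Lie L$ still holds, and $\g$ contains all root vectors.

Now $L=\Gm L_1\cdots L_r$ and $W=\bigotimes V_i$.
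By Steinberg's tensor product theorem, $V_i=V_i'\otimes V_i''$ with $\fs_i$ irreducible on $V_i'$ and trivial on $V_i''$.
For a weight vector $x\in V_i''$, the subspace $V_i'\otimes x$ is stable under the torus and the root vectors, hence under $\Lie(\Gm L_i)$.
Since $\Lie L$ is irreducible on $W$, we get $\dim V_i''=1$.
\end{proof}

\subsection{Linearization}

\begin{lemma}\label{lem:zero}
Let a connected semisimple group $S$ act affinely on $A$. If the zero weight space of $F$ has dimension $z$, then all orbits have codimension at least $z$.
\end{lemma}

\begin{proof}
The fixed points of a maximal torus form an affine subspace of dimension $z$.
Their orbits are closed \cite[\S2.13]{Ste}, and each meets this subspace in an orbit of the Weyl group.
Invariants separate closed orbits, so $\dim A/\!/S\ge z$.
\end{proof}

\begin{lemma}\label{lem:lin}
Either $n=O(c+1)$, or there is $o\in A$ with $\fn o=0$.
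\end{lemma}

\begin{proof}
Since $n-c\le\dim\fl$, we may assume that $n$ is large and $\dim\fl>0.9n$. In particular $r\ge1$.
If $\fa$ is a subalgebra with $F^{\fa}=0$ and $\fa o=0$, then every $X$ normalizing $\fa$ satisfies $Xo\in F^{\fa}=0$.
So it suffices to find $o$ with $\fa o=0$ for one ideal $\fa$ of $\g$ with $F^\fa=0$, such as $\fs_1$.

Let $r\ge2$. By Burnside's theorem, the non-unital associative algebra generated by $\fs_2$ in $\End\hat F$ contains a projection onto $F$.
It commutes with $\fs_1$, so its kernel is a line killed by $\fs_1$. This line meets $A$.

Let $r=1$, so that $d_1$ is large and $V_1$ has one of the four types above.
Under (L), $\hat F$ is a semisimple $\fs_1$-module, and we are done.
For $p>0$ this uses \cite[Theorem~D(b)]{HS}: if the Lie algebra of a simple algebraic group is perfect, all its modules of dimension less than $p$ are semisimple.

Now assume (G) and $c=0$. If an element of $\g$ has linear part $1$, it is central and has a zero in $A$, and we are done. Otherwise
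\begin{equation}\label{eq:smallM}
d_1\dim M\le\dim\g\le\dim L_1 .
\end{equation}
Suppose that $V_1$ is of adjoint type. Then $\dim M=1$.
The translation by $f\in F$ normalizes $\g$ only if $\g f=0$, that is, only if $f=0$.
So $G$ maps bijectively onto an irreducible subgroup of $\GL(F)$, and it is reductive with center of dimension at most one.
Its derived group has the same zero weight space as $L_1$, since the maximal torus was kept in the proof of Lemma~\ref{lem:tensor}.
By Lemma~\ref{lem:zero}, $G$ has no open orbit. This contradicts $c=0$.

For the other three types, \eqref{eq:smallM} shows that $\dim M$ is less than the dimension of any nontrivial irreducible $L_1$-module.
For $a\in A$, the class of the cocycle $X\mapsto Xa$ in $H^1(\g,V_1)\otimes M$ is $G$-invariant.
Its components therefore span an $L_1$-submodule $Y\subset H^1(\g,V_1)$ with $\dim Y\le\dim M$, and all composition factors of $Y$ are trivial.
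On the other hand, $L_1$ has a diagonalizable subgroup with no nonzero fixed vector in $\Hom(\g,V_1)$.
For an odd orthogonal group (so $p\ne2$), take the diagonal sign changes of determinant one.
Otherwise take a maximal torus, as no weight of $V_1$ is a root or zero.
Hence $Y=0$. So the cocycle is a coboundary, and $\g$ has a zero in $A$.
\end{proof}

Taking $o$ as the origin, we have reduced Theorem~\ref{thm:crit} to the following statement.

\begin{proposition}\label{prop:lin}
Let $V$ be a tensor module of dimension $n$, and let $\fs\subset\g\subset\fl\subset\fn\subset\fgl(V)$ be Lie algebras with $[\fn,\g]\subset\g$.
Suppose that $\kappa(\g,V)\le c$, and that $c=0$ or $p=0$ or $p>n+1$.
If $v\in V$ is critical for $\g$ and $\fn$, then $\cd_\g(v)=O(c+1)$.
\end{proposition}

We keep this notation for the rest of the section.

\subsection{Castling}

Write $V=E\otimes W$, where $E$ is one of the $V_i$, and put $e=\dim E$, $u=\dim W$.
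Let $E_0$ and $W_0$ be the smallest subspaces with $v\in E_0\otimes W_0$.
For $\fa\subset\fgl(E)+\fgl(W)$ we have $\fa v\subset E_0\otimes W+E\otimes W_0$. Hence, if $v$ is critical for $\fa$, then
\begin{equation}\label{eq:rank}
X\in\fa\cap\fgl(E),\quad XE_0=0,\quad XE\not\subset E_0\quad\Longrightarrow\quad W_0=W.
\end{equation}

\begin{lemma}\label{lem:castle}
Suppose that $E$ is full and $e\ge3$. Then $v$ has rank $\min(e,u)$.
If $u/2<e<u$, there are data $(V',\g',\fn',v')$ as in Proposition~\ref{prop:lin}, with the same $c$, such that $\dim V'<n$ and $\cd_{\g'}(v')=\cd_\g(v)$.
\end{lemma}

\begin{proof}
The ideal $\fsl(E)$ of $\g$ is perfect, so it is normalized by $\fn$.
Thus $\fn$ acts on $\End E$ by derivations. These are inner, so $\fgl(E)\subset\fn\subset\fgl(E)+\fgl(W)$.
If $E_0\ne E$, apply \eqref{eq:rank} to $\fn$ and a projection with kernel $E_0$. This proves the first claim.

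Let $V'=E'\otimes W^*$, where $E'$ is a full factor of dimension $u-e$, omitted if $u-e=1$.
The Pl\"ucker map $P$ makes the tensors of rank $e$ in $V$ a principal $\SL(E)$-bundle over the cone $\mathcal C$ of nonzero decomposable vectors in $\Lambda^eW$.
Through $\Lambda^eW\simeq\Lambda^{u-e}W^*$, the tensors of rank $u-e$ in $V'$ form a principal $\SL(E')$-bundle over the same cone.
The algebras $\fgl(E)+\fgl(W)$ and $\fgl(E')+\fgl(W^*)$ have the same image in $\fgl(\Lambda^eW)$, with kernels $\fsl(E)$ and $\fsl(E')$.
This gives a bijection $\fa\mapsto\fa'$ between their subalgebras containing these kernels.
It preserves inclusions and ideals, and takes $\fs,\fl$ to the corresponding algebras of $V'$.

Let $x=P(v)$, and let $\bar\fa$ be the image of $\fa$. The differential $dP_v$ is onto $T_x\mathcal C$, with kernel $\fsl(E)v$.
So $\fa_v\to\bar\fa_x$ is onto, and $V/\fa v\simeq T_x\mathcal C/\bar\fa x$ as $\fa_v$-modules. The same holds on $V'$.
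Thus both $\cd$ and criticality depend only on $\bar\fa$ and the point of $\mathcal C$.
In particular $\kappa$ is unchanged, and any $v'$ over $x$ will do.
\end{proof}

We may therefore assume that $V$ is \emph{reduced}, in the sense that no full factor with $e\ge3$ satisfies $u/2<e<u$.
As before, we may also assume that $n$ is large and $\dim\fl>0.9n$.

\begin{lemma}\label{lem:list}
Under these assumptions, one of the following holds.
\begin{enumerate}
\item $V=E\otimes W$ with $E$ full and $u\le e$.
\item $V=E\otimes W$ with $E$ isometric and $u\le e$.
\item $V$ is a single factor of square type.
\item $V$ is a single factor of adjoint type.
\item $V$ is a space of pencils: $E\otimes E'\otimes K^2$ with $E,E'$ full of equal dimension, or $V_1\otimes K^2$ with $V_1$ of square type.
Here $K^2$ is either $M$ or a full factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Arrange that $d_1\ge d_2\ge\cdots$, with $d_2=1$ and $\ell_2=0$ if $r=1$. Put $u=n/d_1$ and $b=u/d_2$.
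Since $\sum_{i\ge3}\ell_i\le n^{2/3}\log_2n$, we have $\ell_1+\ell_2>0.89n$. In particular $d_1$ is large. Note that
\[
\ell_2/n\le d_2/(d_1b).
\]

Let $V_1$ be full. Outside case 1 we have $u\ge2d_1$, so $b\ge2$ and $\ell_1\le n/2$.
Then $\ell_2>0.39n$, which forces $b=2$, and hence $d_2=d_1$. Now $\ell_2>0.78d_2^2$, so $V_2$ is full. This is case 5.

Let $V_1$ be isometric. Outside case 2 we have $x=u/d_1>1$, so $b\ge2$. Then
\[
(\ell_1+\ell_2)/n\le\frac1{2x}+\min\Bigl(\frac x4,\frac12\Bigr)+o(1)\le\frac34+o(1),
\]
which is impossible.

Otherwise $\ell_1\le2.1d_1$. If $u\ge30$, then $\ell_2>0.82n$. So $b=1$, $d_2>0.82d_1$, and $V_2$ is full.
As $V$ is reduced, $d_2=d_1$, and we are in case 1.
If $u<30$, then $\ell_1>0.88ud_1$. So either $u=1$ and we are in case 3 or 4, or $u=2$ and we are in case 5.
\end{proof}

\subsection{Matrices and forms}

In case 1, $v$ has rank $u$ by Lemma~\ref{lem:castle}. Hence $\fgl(E)v=V$ and $\cd_\g(v)\le1$.

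Consider case 2, and let $\fo(E)$ be the Lie algebra of $\SO(E)$ or $\Symp(E)$.
In every characteristic, the bilinear form identifies $\fo(E)$ with the space of alternating, respectively symmetric, bilinear forms on $E$.
If $x\in V=\Hom(W^*,E)$ is injective, then $V/\fo(E)x$ is the space of bilinear forms on the image of $x$ modulo the alternating, respectively symmetric, ones. Thus
\begin{equation}\label{eq:witt}
\dim V/\fo(E)x=u(u\pm1)/2 .
\end{equation}
Suppose first that $u$ is bounded, or that $W$ is not a single full or isometric factor.
Then $\dim\fl-\dim\fo(E)\le u^2/3+O(1)$, and \eqref{eq:witt} at a general $x$ gives $u^2=O(c+1)$.
If $e<2u+4$, then $n=O(c+1)$. Otherwise $E_0^\perp$ contains an orthogonal sum of two hyperbolic planes.
Applying \eqref{eq:rank} to $\g$ and a root vector supported on this sum, we see that $v$ is injective.
Then $\cd_\g(v)=O(u^2)=O(c+1)$ by \eqref{eq:witt}.

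In all remaining cases $r\le3$. Let $\fm$ be the direct sum of the Lie algebras $\fgl$ or $\fo$ of the natural modules of the large factors.
Its image has bounded codimension in $\fl$. Let $\fm'\subset\fm$ be the preimage of $\g$.
It has bounded codimension and contains the subalgebra generated by the root vectors.
Put $\NN=V/\fm v$. Since $\fm'_vV\subset\g v\subset\fl v$, we have
\begin{equation}\label{eq:robust}
\cd_\g(v)\le\dim\NN+O(1),\qquad\dim\fm'_v\NN=O(1).
\end{equation}

We treat together case 3 and case 2 with $W$ a large full factor.
In both, $\NN$ is $S^2R$ or $\Lambda^2R$ for some space $R$, and $\fm_v$ acts through a surjection onto $\fgl(R)$.
In case 3, $R$ is the quotient of $E$ by the support of $v$.
In case 2, $v$ is injective by Lemma~\ref{lem:castle}, and $V/\fgl(W)v$ is the space of bilinear forms on $E_0\times E_0^\perp$.
Such a form comes from $\fo(E)$ exactly when it is alternating, respectively symmetric, on $E_0\cap E_0^\perp$. So we take $R=(E_0\cap E_0^\perp)^*$.
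Surjectivity holds because every linear map $E_0\to E_0\cap E_0^\perp$ extends to an element of $\fo(E)$.

The algebra $\fgl(R)$ has a subspace of dimension $\dim R$ consisting of maps of rank at most one.
So if $\dim R$ is large, the image of $\fm'_v$ contains a map of rank one.
Its rank on $\NN$ is at least $\dim R-2$. By \eqref{eq:robust}, $\dim R$ is bounded, and so is $\cd_\g(v)$.

\subsection{End of proof}

There remain case 2 with $W$ a large isometric factor, and cases 4 and 5.
Put $t=\dim W$ in the first, and $t=\dim E$ in the others.
Call the case $V=\Lambda^2E\otimes K^2$ with $t$ odd \emph{exceptional}.

Outside the exceptional case, the orbits of $L$ have codimension at least $t/2-O(1)$.
In case 4 this follows from Lemma~\ref{lem:zero}.
In case 5, the determinant or Pfaffian of a pencil can be any binary form of degree $t$ or $t/2$.
In case 2, use the characteristic polynomial of $x^*x$, where $x^*$ is the adjoint of $x\colon W\simeq W^*\to E$.
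Its coefficients have transcendence degree at least $\lfloor t/2\rfloor$, as one sees by taking $x$ diagonal on hyperbolic planes.
Thus $t=O(c+1)$, and it suffices to prove that $\dim\NN=O(t)$.
Moreover $c>0$, since $t$ is large. So outside the exceptional case, $p=0$ or $p>n+1$.
In case 4, $V$ is then a space of traceless endomorphisms of $E$. We drop the trace condition, which adds at most a trivial line to $\NN$.

\subsubsection*{Blocks}
The vector $v$ defines a representation $X$ of a quiver.
This is the oriented $2$-cycle formed by $v$ and $v^*$ in case 2, a loop in case 4, and the Kronecker quiver in case 5.
The representation comes with a self-duality, except when $V$ is $\End E$ or $E\otimes E'\otimes K^2$.
In these two situations we make it self-dual by adding its dual on a disjoint copy of the quiver. (Compare \cite{DW}.)

Put $v$ in block diagonal form with as many blocks as possible, the blocks being orthogonal when $E$ carries a form. Accordingly
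\[
X=\bigoplus_iX_i,\qquad\fm_v=\bigoplus_{\{i,j\}}\fm_{ij},\qquad\NN=\bigoplus_{\{i,j\}}\NN_{ij}.
\]
For $i\ne j$, the $\{i,j\}$ part of the map $\fm\to V$, $Y\mapsto Yv$, is the standard two-term complex computing $\Hom$ and $\Ext^1$ from $X_i$ to $X_j$.
Hence, for either order of the indices,
\[
\fm_{ij}\simeq\Hom(X_i,X_j),\qquad\NN_{ij}\simeq\Ext^1(X_i,X_j)\qquad(i\ne j).
\]
For distinct $i,j,k$, block multiplication shows that the action $\fm_{jk}\times\NN_{ij}\to\NN_{ik}$ is the composition
$\Hom(X_j,X_k)\times\Ext^1(X_i,X_j)\to\Ext^1(X_i,X_k)$.

We recall the indecomposable representations of these quivers (see \cite[Chapter~3]{Ri}).
Each is either preprojective or preinjective for the Kronecker quiver, in which case we call it \emph{singular}, or has a single eigenvalue.
For indecomposable $Y$ and $Z$ we have $\dim\Ext^1(Y,Z)\le\dim Y+\dim Z$.
This space is zero if the eigenvalues are distinct. If exactly one of the two is singular, its dimension is at most that of the nonsingular one.
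Consequently
\begin{equation}\label{eq:ext}
\dim\Ext^1(Z,Z)=O(\dim Z)
\end{equation}
for any $Z$ with boundedly many singular summands and boundedly many summands of each eigenvalue.

The indecomposables fall into \emph{chains} such that, of any two members of a chain, one generates the other.
(We say that $Y$ generates $Z$ if $Z$ is a quotient of a sum of copies of $Y$.)
There is one chain for each eigenvalue, except that the nilpotent representations of the $2$-cycle form two chains according to their top.
The singular ones form three chains: the preinjectives, the simple projective, and the other preprojectives.

\subsubsection*{The non-exceptional cases}
Here $p\ne2$, so $\NN_{ii}$ is a direct summand of $\Ext^1(X_i,X_i)$.
Also, self-adjoint idempotents lift modulo the radical of $\End X_i$.
So the semisimple quotient has no nontrivial one, and is $K$, $K\times K$ or the algebra of $2\times2$ matrices.
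Thus $X_i$ is indecomposable, or is the sum of an indecomposable and its dual.
Duality preserves singularity, and preserves eigenvalues up to sign.

For each chain, list the blocks which have a summand in it, in such a way that each block generates the summands in this chain of all later blocks.
Mark the first two blocks of each list (or the only one). Let $Z$ be the sum of all marked blocks.
If $X_k$ is unmarked and $i\ne k$, then every indecomposable summand of $X_k$ is generated by a marked block $X_j$ with $j\ne i$.
Since $\Ext^1(X_i,-)$ is right exact,
\[
\NN_{ik}=\sum_{j\ne i,k}\fm_{jk}\NN_{ij}\subset\fm'_v\NN .
\]
The inclusion holds because off-diagonal blocks are traceless, and so lie in $\fm'$. By \eqref{eq:robust},
\[
\dim\NN\le\dim\Ext^1(Z,Z)+\sum_i\dim\Ext^1(X_i,X_i)+O(1).
\]
The estimate \eqref{eq:ext} applies to $Z$ and to each $X_i$. In cases 4 and 5 we have $\dim X=O(t)$, so $\dim\NN=O(t)$.
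In case 2, the blocks contained in $E$ have dimension at most two and no self-extensions, and boundedly many of them are marked.
The other blocks have total dimension at most $3t$. So again $\dim\NN=O(t)$.

\subsubsection*{The exceptional case}
Now $p$ is arbitrary and $\fm=\fgl(E)$. We use the classification of pairs of alternating forms, which is valid in every characteristic (\cite{Sc}; see also \cite[\S2]{DP}).
Each block has the form $E_i=E_i^+\oplus E_i^-$, with $v_i\in E_i^+\otimes E_i^-\otimes K^2$ an indecomposable Kronecker module and $\dim E_i^+-\dim E_i^-\in\{0,1\}$.
The number of blocks of odd dimension is odd. Let $E_1$ be one of them, of dimension $2k+1$.

Let $h_j\in\fm_v$ act by $\pm1$ on $E_j^\pm$ and by zero on the other blocks. Fix $j\ne1$.
If $\dim E_j$ is even, then $h_j$ is traceless. If it is odd, there is a third odd block $E_l$, and $h_j-h_l$ is traceless.
Either way, an element of $\fm'_v$ acts invertibly on $\NN_{1j}$. By \eqref{eq:robust}, $\sum_{j\ne1}\dim\NN_{1j}=O(1)$.

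We have $X_1=P\oplus I$, with $P$ preprojective of dimension vector $(k,k+1)$ and $I$ preinjective of dimension vector $(k+1,k)$.
The Euler form is $\langle\alpha,\beta\rangle=\alpha_1\beta_1+\alpha_2\beta_2-2\alpha_1\beta_2$. So
\[
\dim\NN_{1j}\ge-\langle I,X_j\rangle=\dim E_j,\qquad \dim\End X_1=2+\langle P,I\rangle=2k+2 .
\]
By the first formula, $E_1$ has bounded codimension in $E$. By the second, and since $\fm_{11}$ embeds in $\End X_1$,
\[
\dim\NN_{11}=2\binom{2k+1}2-(2k+1)^2+\dim\fm_{11}\le1 .
\]
Hence $\dim\NN=O(1)$. This completes the proof of Proposition~\ref{prop:lin}, and with it the proofs of Theorems~\ref{thm:crit} and~\ref{thm:main}.\qed

\section{Applications and limits}\label{sec:appl}

\subsection{The index and dense double cosets}

The index of a Lie algebra $\mathfrak q$ is $\kappa(\mathfrak q,\mathfrak q^*)$ for the coadjoint representation, and $\mathfrak q$ is Frobenius if its index is zero.

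\begin{corollary}
Over number fields, the following problems can be solved in deterministic polynomial time, with a witness when the answer is positive.
\begin{enumerate}
\item For fixed $c$, decide whether a Lie algebra given by structure constants has index at most $c$. In particular, decide whether it is Frobenius.
\item Given the Lie algebras of connected subgroups $H,H_1,\dots,H_r\subset\GL_n$, decide whether $H$ has an open orbit on $\prod_i\GL_n/H_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the coadjoint representation, and to the action $(x_i)\mapsto(hx_ih_i^{-1})$ of $H\times\prod_iH_i$ on $r$-tuples of $n\times n$ matrices.
\end{proof}

\subsection{Symbolic determinants}

Symbolic determinant identity testing asks whether $\det M(x)$ is a nonzero polynomial, where $M(x)=\sum_{i=1}^tx_iM_i$ and the $M_i$ are given $n\times n$ matrices.
Searching a grid takes $(n+1)^t$ evaluations. A deterministic polynomial-time algorithm over $\mathbb Q$ would imply circuit lower bounds \cite{KI}.

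\begin{proposition}\label{prop:hard}
From $M$ one can construct the following Lie algebras over the same field, in time polynomial in the input (and in $p$, for the second).
\begin{enumerate}
\item The Lie algebra of a commutative unipotent subgroup of $\GL_{n+t}$, such that $\kappa\le t$ if and only if $\det M\ne0$.
\item In characteristic $p>0$, a solvable subalgebra of $\fgl_N$ with $N=O(pnt)$, such that $\kappa=0$ if and only if $\det M\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first, take the maps $X_y(x,b)=(0,M(x)y)$, $y\in K^n$, on $K^t\oplus K^n$. Then $\kappa$ is $t$ plus the generic corank of $M$.

For the second, introduce a further variable $x_0$. Consider vectors $y_0,y_{ij}\in K^n$, where $1\le i\le t$ and $1\le j<p$, and put $y_{i0}=y_0$.
Define a square matrix of linear forms $\tilde M(x)\colon y\mapsto b$ by
\[
b_{ij}=x_0y_{ij}-x_iy_{i,j-1},\qquad b_0=\sum_ix_iM_iy_{i,p-1}.
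\]
For $x_0\ne0$ its kernel is isomorphic to that of $\sum_ix_i^pM_i$. So $\det\tilde M\ne0$ if and only if $\det M\ne0$.
Form the maps $X_y$ for $\tilde M$.
For $\delta\in K^{t+1}$, let $D_\delta$ multiply $x_i$ by $\delta_i$, $b_0$ by $\delta_0$, and $b_{ij}$ by $\delta_0+j(\delta_i-\delta_0)$.
If $y$ is concentrated in the component $y_{ij}$, $0\le j<p$, then $[D_\delta,X_y]=j(\delta_i-\delta_0)X_y$. For $j=p-1$ this uses the characteristic.
Thus the $D_\delta$ and $X_y$ span a solvable Lie algebra $\g$.
We have $\cd_\g(x,b)=0$ exactly when all $x_i$ are nonzero and $\tilde M(x)$ is invertible.
\end{proof}

So deciding whether $\kappa\le c$ contains symbolic determinant identity testing in $c$ variables.
Theorem~\ref{thm:main} solves it, up to a constant factor in the exponent, at the cost of a grid search in $c+1$ variables.

\subsection{Further remarks}

We have not computed the constant $C$, and the algorithm is not meant to compete in practice with a random choice of vector.

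Three questions remain in positive characteristic.
For $p\le N+1$ and $c>0$, the stabilizers met by the procedure need not be smooth, so (G) may be lost. We do not know whether Theorem~\ref{thm:main} holds for groups in that range.
Open orbits which are not separable are not detected by our rank tests.
Finally, the running time is polynomial in $p$ rather than in $\log p$, because the stable subspaces are found by factoring polynomials.

\begin{thebibliography}{99}

\bibitem{BJP} M.~Bl\"aser, G.~Jindal and A.~Pandey, \emph{A deterministic PTAS for the commutative rank of matrix spaces}, Theory Comput. \textbf{14} (2018), Paper No.~3.

\bibitem{BH} H.~B\"urgstein and W.~H.~Hesselink, \emph{Algorithmic orbit classification for some Borel group actions}, Compositio Math. \textbf{61} (1987), 3--41.

\bibitem{CIK} A.~Chistov, G.~Ivanyos and M.~Karpinski, \emph{Polynomial time algorithms for modules over finite dimensional algebras}, Proc. ISSAC 1997, 68--74.

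\bibitem{DW} H.~Derksen and J.~Weyman, \emph{Generalized quivers associated to reductive groups}, Colloq. Math. \textbf{94} (2002), 151--173.

\bibitem{DP} Yu.~A.~Drozd and A.~I.~Plakosh, \emph{On nilpotent Chernikov 2-groups with elementary tops}, arXiv:1610.05030.

\bibitem{Go} S.~Goodwin, \emph{Algorithmic testing for dense orbits of Borel subgroups}, J. Pure Appl. Algebra \textbf{197} (2005), 171--181.

\bibitem{GIR} W.~de Graaf, G.~Ivanyos and L.~R\'onyai, \emph{Computing Cartan subalgebras of Lie algebras}, Appl. Algebra Engrg. Comm. Comput. \textbf{7} (1996), 339--349.

\bibitem{HS} S.~Herpel and D.~I.~Stewart, \emph{On the smoothness of normalisers, the subalgebra structure of modular Lie algebras, and the cohomology of small representations}, Doc. Math. \textbf{21} (2016), 1--37; arXiv:1402.6280.

\bibitem{IMQ} G.~Ivanyos, T.~Mittal and Y.~Qiao, \emph{Symbolic determinant identity testing and non-commutative ranks of matrix Lie algebras}, Proc. ITCS 2022; arXiv:2109.06403.

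\bibitem{KI} V.~Kabanets and R.~Impagliazzo, \emph{Derandomizing polynomial identity tests means proving circuit lower bounds}, Comput. Complexity \textbf{13} (2004), 1--46.

\bibitem{Ki} T.~Kimura, \emph{Introduction to prehomogeneous vector spaces}, Transl. Math. Monogr. 215, Amer. Math. Soc., 2003.

\bibitem{La} E.~Lapid, \emph{A greedy open-orbit criterion for solvable algebraic group actions, with applications to Lusztig's nilpotent varieties}, arXiv:2608.14413.

\bibitem{Lu} F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem{PY} D.~I.~Panyushev and O.~S.~Yakimova, \emph{The index of representations associated with stabilisers}, J. Algebra \textbf{302} (2006), 280--304.

\bibitem{Ri} C.~M.~Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

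\bibitem{Ro} L.~R\'onyai, \emph{Computing the structure of finite algebras}, J. Symbolic Comput. \textbf{9} (1990), 355--373.

\bibitem{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem{Sc} R.~Scharlau, \emph{Paare alternierender Formen}, Math. Z. \textbf{147} (1976), 13--19.

\bibitem{Ste} R.~Steinberg, \emph{Conjugacy classes in algebraic groups}, Lecture Notes in Math. 366, Springer, 1974.

\bibitem{St} H.~Strade, \emph{Lie algebra representations of dimension $p-1$}, Proc. Amer. Math. Soc. \textbf{41} (1973), 419--424.

\end{thebibliography}
\end{document}
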